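\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thms}{Theorem}[subsection]
\newtheorem{lems}[thms]{Lemma}
\newtheorem{props}[thms]{Proposition}
\newtheorem*{xcor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\A}{{\bf A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\mm}{{\bf m}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\Her}{{\rm Her}}
\newcommand{\sHer}{\widehat{\rm Her}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
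\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Koecher--Maa{\ss} series with Gr\"ossencharacter]
{Koecher--Maa{\ss} series of the Ikeda lift for $U(m,m)$ with an arbitrary Gr\"ossencharacter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I_m(f)$ be the Hermitian Ikeda lift of degree $m$ of a primitive form $f$, for the imaginary quadratic field $K$ of discriminant $-D$. We determine its Koecher--Maass series twisted by any everywhere spherical automorphic form $\varphi$ on $GL_m$ over $K$. For a cuspidal eigenform $\varphi$, the adelic series vanishes unless $\varphi$ is the base change of a representation $\sigma$ of conductor $D^{[m/2]}$. In that case it is a non-zero multiple of the Rankin--Selberg $L$-function of $\sigma$ and $f$ when $m$ is odd, and of a sum or difference of two such functions when $m$ is even. We also give the formulas for residual forms and Eisenstein series. All Euler factors are exact, and $m$ and $D$ are arbitrary. Katsurada's formulas are the case $\varphi=1$.
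\end{abstract}

\maketitle

\section{Introduction}

Katsurada \cite{Ka} expressed the Koecher--Maass series of the Hermitian Ikeda lift through Hecke $L$-functions, extending a result of Mizuno in degree two. That series belongs to a family indexed by automorphic forms on $GL_m$, the Gr\"ossencharacters of Maass, and it corresponds to the constant function. In this paper we determine the whole family.

Fix an imaginary quadratic field $K$ with discriminant $-D$, ring of integers $\OO$ and quadratic character $\chi$. Let $F$ be a Hermitian cusp form of degree $m$ with Fourier coefficients $c_F(T)$, and let $\varphi$ be an everywhere spherical automorphic form on $GL_m(\A_K)$. Put
\begin{equation}\label{classical}
L(s,F,\varphi)=\sum_T\frac{c_F(T)\,\varphi(T^{-1/2})}{e^*(T)(\det T)^s}.
\end{equation}
The sum is over positive definite semi-integral $T$ modulo $SL_m(\OO)$, $e^*(T)$ is the order of the stabilizer of $T$, and $T^{-1/2}$ is placed at the infinite place. Up to gamma factors, these series are the spectral coefficients of $Y\mapsto F(\sqrt{-1}\,Y)$.

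Let $F=I_m(f)$ be the lift constructed by Ikeda \cite{Ik}, and put $n=[m/2]$. Then \eqref{classical} is an average, over ideal class characters, of series $\LL(s,f,\varphi)$ in which all Hermitian lattices take part. For a square-integrable eigenform $\varphi$ we show that $\LL(s,f,\varphi)$ is zero unless $\varphi$ descends to a representation $\sigma$ of $GL_m(\A_\Q)$ of conductor $D^n$. If it does, the series is a non-zero constant times
$$L(s,\sigma\times\pi_f)\qquad\text{or}\qquad L(s,\sigma\times\pi_f)+(-1)^nL(s,\sigma\chi\times\pi_f),$$
for odd and even $m$ respectively (Theorem \ref{main1}). Theorem \ref{main2} is the corresponding formula for Eisenstein series with arbitrary cuspidal data, and the case of a general $\varphi$ follows from it.

The model for such formulas is the work of Duke and Imamo\=glu \cite{DI} on the Saito--Kurokawa lift. Its Hermitian counterpart in degree two is due to Matthes and Mizuno \cite{MM}. In higher degree, the formulas known to us involve no Gr\"ossencharacter other than functions of the determinant; see \cite{Ka}, \cite{Ka2}, and the local integrals of Higashitani \cite[\S5.3]{Hig}. Our global input is the theory of unitary periods of Jacquet \cite{Ja}, Offen \cite{Of} and Feigon--Lapid--Offen \cite{FLO}. It was applied to sums over a genus by Lapid and Offen \cite{LO}, and to degenerate Eisenstein series by Chinta and Offen \cite{CO}. The local factors of these periods are Hironaka's spherical functions. She proved their functional equations for odd $p$ by reduction to degree two \cite{H1}. For unramified $p$ she computed them and applied them to local densities \cite{H2}, \cite{H3}. For the ramified dyadic case see Ozeri \cite{Oz}.

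In Section 3 we reduce the problem to a power series $P(\tau,X,t)$, obtained by integrating the Siegel series against a spherical function. Section 4 evaluates it for every $p$ (Theorem \ref{local}), and this is the main new step. We need neither an explicit formula for the spherical functions nor a classification of lattices. We bound the exponent of the first spectral variable from below and that of the last from above. By symmetry both bounds apply to every variable, and they leave room for at most one monomial. The idea of playing a symmetry against a degree bound appears in the proof of \cite[Theorem 4.3.1]{Ka}, where the symmetry is the functional equation of the Siegel series. Section 5 completes the proofs.

\bigskip

{\bf Notation.} We write $h$ for the class number of $K$ and $w$ for the number of its units. We regard $\chi=\otimes\chi_v$ as an idele class character, and put $K_p=K\otimes\Q_p$ and $\OO_p=\OO\otimes\Z_p$. For matrices, $A[X]=X^*AX$, and $\perp$ is the block diagonal sum. The set of Hermitian matrices is $\Her_m$. The semi-integral ones, forming $\sHer_m$, have integral diagonal entries and all entries in the inverse different. For $T$ of degree $m$ we put $n=[m/2]$ and $\gamma(T)=(-D)^n\det T$. This is integral when $T$ is semi-integral.

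Local $\epsilon$-factors are taken with respect to the standard character ${\bf e}_p$ of $\Q_p$ with kernel $\Z_p$. Global factors $L(s,\cdot)$ and $\varepsilon(s,\cdot)$ are products over all \emph{finite} primes, in the normalization with centre $1/2$. We write $\sigma\nu$ for $\sigma\otimes(\nu\circ\det)$, $\tilde\sigma$ for the contragredient, and $\sgn(\sigma)$ for the value at $-1$ of the central character of $\sigma_\infty$.

\section{Main results}

For non-degenerate $T\in\sHer_m(\OO_p)$ the Siegel series is
$$b_p(T,s)=\sum_{R\in\Her_m(K_p)/\Her_m(\OO_p)}{\bf e}_p(\tr TR)\,[R\OO_p^m+\OO_p^m:\OO_p^m]^{-s/2}.$$
It equals $F_p(T,p^{-s})\prod_{i=0}^{m-1}L(s-i,\chi_p^i)^{-1}$, where $F_p(T,X)$ is a polynomial with constant term $1$ \cite{Sh}. Put
$$\widetilde F_p(T,X)=X^{-\ord_p\gamma(T)}F_p(T,p^{-m}X^2).$$
By \cite{Ik}, $\widetilde F_p(T,X^{-1})=\chi_p(\gamma(T))^{m-1}\widetilde F_p(T,X)$. In particular $F_p(T,X)=1$ when $\gamma(T)$ is a unit.

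If $m=2n$, let $f$ be a primitive cusp form of weight $2k+1$, level $D$ and character $\chi$. If $m=2n+1$, let it have weight $2k$ and level one. Put $\kappa=k+n-m/2$, and let $\pi_f$ be the cuspidal representation with $L(s,\pi_f)=L(s+\kappa,f)$. For every $p$ we have
$$\pi_{f,p}=\mu_p\boxplus\mu_p^{-1}\chi_p^{m-1}$$
with $\mu_p$ unramified. Put $\alpha_p=\mu_p(p)$. The Ikeda lift $I_m(f)$ has the Fourier coefficients $|\gamma(T)|^\kappa\prod_p\widetilde F_p(T,\alpha_p^{-1})$.

A \emph{Gr\"ossencharacter} of degree $m$ is an automorphic form $\varphi$ on $GL_m(K)\backslash GL_m(\A_K)$ which is right invariant under ${\bf R}_{>0}\,U(m)\prod_pGL_m(\OO_p)$. It is an \emph{eigenform} if it generates an irreducible representation.

By a \emph{lattice} we mean a positive definite Hermitian $\OO$-lattice. A lattice $M$ of rank $m$ is given by a pair $(T,g)$, with $T\in\Her_m(K)$ positive definite and $g=(g_p)$ a finite adelic point of $GL_m$: its form is $T$ and its completions are $g_p\OO_p^m$. Put
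$$T_p=T[g_p],\qquad\det M=\prod_p|\det T_p|_p^{-1},\qquad\varphi(M)=\varphi(T^{-1/2}g),$$
and let $e(M)$ be the number of automorphisms of $M$. We define
$$\LL(s,f,\varphi)=\sum_M\frac{\varphi(M)\prod_p\widetilde F_p(T_p,\alpha_p^{-1})}{e(M)\,(D^n\det M)^{s+(m-1)/2}},$$
summing over the isometry classes for which all $T_p$ are semi-integral. This is the Koecher--Maass series of the adelic lift. Each of its Dirichlet coefficients is a finite sum, and we prove all identities coefficient by coefficient.

The free lattices are picked out by the ideal class characters $\xi$ of $K$. The numbers $1/e^*(T)$ for the $SL_m(\OO)$-classes belonging to one free lattice $M$ add up to $w/e(M)$. Hence
\begin{equation}\label{average}
L(s,I_m(f),\varphi)=\frac wh\,D^{ns}\sum_\xi\LL\bigl(s-k-n+\tfrac12,\,f,\,\varphi\cdot(\xi\circ\det)\bigr),
\end{equation}
and it suffices to compute $\LL$.

Let $\varphi$ be a square-integrable eigenform. By \cite{MW} it generates $\boxplus_{j=1}^r\Pi_0|\cdot|^{(r+1)/2-j}$, where $r\mid m$ and $\Pi_0$ is a cuspidal representation of $GL_{m/r}(\A_K)$. The form is cuspidal exactly when $r=1$. A \emph{descent} of $\varphi$ is a representation
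\begin{equation}\label{descent}
\sigma=\boxplus_{j=1}^r\ \sigma_0\chi^{r-j}|\cdot|^{(r+1)/2-j}
\end{equation}
of $GL_m(\A_\Q)$, where $\sigma_0$ is cuspidal with base change $\Pi_0$. By \cite{AC} there are either no descents or exactly two, $\sigma$ and $\sigma\chi$.

\begin{thm}\label{main1}
Let $\varphi$ be a square-integrable eigenform of degree $m$.

{\rm (1)} If $\varphi$ has no descent of conductor $D^n$, then $\LL(s,f,\varphi)=0$.

{\rm (2)} If $\sigma$ is a descent of conductor $D^n$, there is a constant $c\ne0$, independent of $f$, such that
$$\LL(s,f,\varphi)=\begin{cases}
c\,L(s,\sigma\times\pi_f)&\text{if }m=2n+1,\\
c\,\{L(s,\sigma\times\pi_f)+(-1)^nL(s,\sigma\chi\times\pi_f)\}&\text{if }m=2n.
\end{cases}$$
\end{thm}

Comparing first coefficients, we see that for odd $m$ the constant $c$ is the sum of $\varphi(M)/e(M)$ over the semi-integral lattices with $\det M=D^{-n}$. For $4\mid m$ it is half of that sum. The next theorem gives $c$ for all $m$, directly for cusp forms and by a residue otherwise.

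Let $\mm=(m_1,\dots,m_r)$ be positive integers with sum $m$. Put
$$m_{<j}=\sum_{i<j}m_i,\qquad m_{>j}=\sum_{i>j}m_i,\qquad\rho_j=\tfrac12(m_{>j}-m_{<j}),$$
and let $N_\mm$ be the unipotent radical of the upper triangular parabolic subgroup of type $\mm$. Take cuspidal eigenforms $\varphi_j$ of degree $m_j$, and $z\in\C^r$ with $\sum m_jz_j=0$. We denote by $E_z$ the Eisenstein series of the spherical section
$$u\,{\rm diag}(g_1,\dots,g_r)\longmapsto\prod_j\varphi_j(g_j)|\det g_j|_{\A_K}^{z_j+\rho_j}\qquad(u\in N_\mm(\A_K)).$$
For a descent $\sigma_j$ of $\varphi_j$, let $\PP(\varphi_j,\sigma_j)$ be the non-zero number defined in Proposition \ref{period}. It is a normalized sum of values of $\varphi_j$ over one genus.

\begin{thm}\label{main2}
Put $z_{ij}=z_i-z_j$. As meromorphic functions of $z$,
$$\LL(s,f,E_z)=\sum_{\sigma=(\sigma_1,\dots,\sigma_r)}A(\sigma,z)\prod_{j=1}^rL(s+z_j,\sigma_j\times\pi_f).$$
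Here $\sigma_j$ runs over the descents of $\varphi_j$, subject to the condition that the product of the $r$ conductors is $D^n$, and
\begin{align*}
A(\sigma,z)={}&(-1)^{n(n-1)/2}\,\beta\prod_j\PP(\varphi_j,\sigma_j)\\
&\times\prod_{i<j}\frac{\sgn(\sigma_j)^{m_i}\,D^{-m_im_jz_{ij}/2}\,L(z_{ij},\sigma_i\times\tilde\sigma_j\chi)}
{\varepsilon(z_{ij}+\frac12,\sigma_i\times\tilde\sigma_j\chi)\,L(z_{ij}+1,\sigma_i\times\tilde\sigma_j)},
\end{align*}
with $\beta=D^{-n/2}$ for even $m$ and $\beta=\prod_j\varepsilon(z_j+\frac12,\sigma_j)^{-1}$ for odd $m$.
\end{thm}

\begin{xcor}
For any Gr\"ossencharacter $\varphi$, the series $\LL(s,f,\varphi)$ is a finite linear combination of products of derivatives $\prod_jL^{(a_j)}(s+z_j,\sigma_j\times\pi_f)$, $a_j\ge0$. In each product the $\sigma_j$ are cuspidal, and $\boxplus_j\sigma_j$ has degree $m$ and conductor $D^n$. The coefficients and the data $a_j,z_j,\sigma_j$ do not depend on $f$.
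\end{xcor}

\begin{rem}
The proofs work for arbitrary non-zero numbers $\alpha_p$. They therefore also apply to the positive definite Fourier coefficients of the Hermitian Eisenstein series.
\end{rem}

\section{Reduction to a local problem}

We begin with local notation. Fix $p$, and put $\eta=\chi_p$, $d=\ord_pD$ and $\KK_m=GL_m(\OO_p)$. Let $\XX_m$ be the set of non-degenerate elements of $\Her_m(K_p)$, and put
$$\Lambda_m=\XX_m\cap\sHer_m(\OO_p),\qquad\Lambda_m^0=\{T\in\Lambda_m\mid\gamma(T)\in\Z_p^\times\}.$$
If $p\nmid D$, then $\Lambda_m^0$ is a single $\KK_m$-class. Let $dT$ give $\Her_m(\OO_p)$ volume one. The measure
$$d^*T=(1-p^{-1})^{-m}|\det T|^{-m}dT$$
is $GL_m(K_p)$-invariant. We write $v(T)$ for the $d^*$-volume of the class of $T$.

Let $\CC_p$ be the group of quasi-characters of $\Q_p^\times$ which are trivial on the norms of units of $\OO_p$. The restriction of $\nu\in\CC_p$ to $\Z_p^\times$ is called its \emph{type}. It is trivial or agrees with $\eta$, and the conductor exponent $\ff(\nu)$ is accordingly $0$ or $d$.

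Let $\Delta_i(T)$ be the $i$-th leading principal minor, with $\Delta_0=1$, and put $a_i=\Delta_i/\Delta_{i-1}$. For $\tau=(\tau_1,\dots,\tau_m)\in\CC_p^m$ define
$$q_\tau(T)=\prod_{i=1}^m(\tau_i\eta^{m-i})(a_i(T))\,|a_i(T)|^{i-(m+1)/2},\qquad
\omega_\tau(T)=\int_{\KK_m}q_\tau(T[g])\,dg,$$
where $\KK_m$ has volume one. With $x_i=\tau_i(p)$, the integral converges if all $|x_i/x_{i+1}|\le p^{-1}$. We normalize it as follows:
\begin{gather*}
c(\tau_i,\tau_j)=\frac{L(0,\tau_i\tau_j^{-1}\eta)}{\tau_j(-D)\,\epsilon(\frac12,\tau_i\tau_j^{-1}\eta)\,L(1,\tau_i\tau_j^{-1})},\\
C(\tau)=\prod_{i<j}c(\tau_i,\tau_j),\qquad\Omega_\tau=C(\tau)^{-1}\omega_\tau.
\end{gather*}
We write $C_\mm(\tau)$ for the product over those pairs $i<j$ which lie in different blocks of $\mm$. The definitions give
\begin{equation}\label{twist}
\Omega_{\tau\nu}(T)=\nu(\det T)\,\nu(-D)^{m(m-1)/2}\,\Omega_\tau(T)\qquad(\nu\in\CC_p).
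\end{equation}
The following facts are proved in Section 4, which is purely local (Proposition \ref{symmetry} and the Corollary to Theorem \ref{local}).
\begin{itemize}
\item[(a)] $\Omega_\tau(T)$ is a Laurent polynomial in the $x_i$, and is symmetric in the $\tau_i$.
\item[(b)] For each $\tau$ there is a $T$ with $\Omega_\tau(T)\ne0$.
\item[(c)] If $p\nmid D$, then $v(T)\Omega_\tau(T)=1$ on $\Lambda_m^0$.
\end{itemize}

Let $\sigma$ be a descent of a cuspidal eigenform. Then $\sigma_p$ is generic with unramified base change. So it is the principal series of $m$ characters in $\CC_p$, and we regard it as a point of $\CC_p^m$.

Consider a family $(T_p)$ of local classes with $T_p\in\Lambda^0_m$ for almost all $p$. By Landherr's theorem it comes from a genus $\GG$ of lattices if and only if $\prod_p\chi_p(\det T_p)=1$. In that case the mass formula reads
\begin{equation}\label{mass}
\sum_{M\in\GG}\frac1{e(M)}=\mu\prod_p\frac{v(T_p)}{{\rm vol}(\Lambda_m^0,d^*T)},
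\end{equation}
with $\mu>0$ depending only on $m$ and $K$. Indeed, the unitary group ${\mathcal U}_T$ has Tamagawa number $2$, and the volume of a local stabilizer is inversely proportional to that of the orbit.

Let $\langle\varphi\rangle_\GG$ be the mean of $\varphi(M)$ over $\GG$ with weights $1/e(M)$. If $(T,g)\in\GG$, this is the unitary period $\int\varphi(uT^{-1/2}g)\,du$, taken for the probability measure on ${\mathcal U}_T(\Q)\backslash{\mathcal U}_T(\A_\Q)$. We quote the following result.

\begin{thm}[Jacquet, Offen, Feigon--Lapid--Offen]\label{flo}
Let $\varphi$ be a cuspidal eigenform.

{\rm (1)} Some $\langle\varphi\rangle_\GG$ is non-zero if and only if $\varphi$ has a descent.

{\rm (2)} Let $\sigma$ be a descent. There are $\KK_m$-invariant functions $\theta_p$ on $\XX_m$, equal to $1$ on $\Lambda_m^0$ for almost all $p$, such that $\langle\varphi\rangle_\GG=\prod_p\theta_p(T_p)$ for all $\GG$.

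{\rm (3)} For each $p$ there is a meromorphic function $h_p(\tau)$, independent of $T$, such that $h_p(\tau)\omega_\tau(T)$ is holomorphic at $\tau=\sigma_p$, with value $\theta_p(T)$.
\end{thm}

This is the case of spherical vectors in \cite[Theorems 0.1, 10.2 and 12.4]{FLO}, and we recall the dictionary. The archimedean condition in Theorem 0.1 there holds for spherical representations. The $U(m)$-fixed vectors are spanned by the finite adelic translates of $\varphi$, and this gives (1). In (2), $\theta_p(T)$ is, up to a constant, the value of the local functional $\alpha_T^{\sigma_p}$ on the spherical Whittaker function. The archimedean factor is constant because $T[T^{-1/2}]=1_m$. Assertion (3) says that on a principal series this functional is a normalized open period, whose value on the spherical section is a multiple of $\omega_\tau(T)$; see also \cite{Of}, \cite{LO}. We do not need the form of $h_p$. Conventions differing by a fixed power of $\chi_p(\det T)$ at all $p$ give the same statement.

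\begin{prop}\label{period}
Let $\varphi$ be a cuspidal eigenform. For each descent $\sigma$ there is a unique $\PP(\varphi,\sigma)\neq0$ such that for all genera
\begin{equation}\label{defP}
\sum_{M\in\GG}\frac{\varphi(M)}{e(M)}=2\,\PP(\varphi,\sigma)\prod_pv(T_p)\Omega_{\sigma_p}(T_p).
\end{equation}
We have $\PP(\varphi,\sigma\chi)=(-1)^{m(m-1)/2}\PP(\varphi,\sigma)$. For an arbitrary family $(T_p)$ as above, the sum of $\varphi(M)/e(M)$ over the lattices with these local classes is
\begin{equation}\label{allfam}
\sum_{\sigma\text{ a descent}}\PP(\varphi,\sigma)\prod_pv(T_p)\Omega_{\sigma_p}(T_p).
\end{equation}
\end{prop}

\begin{proof}
Apply Theorem \ref{flo}(3) to a $T$ with $\Omega_{\sigma_p}(T)\ne0$. It shows that $h_p(\tau)C(\tau)$ is holomorphic at $\sigma_p$. Hence $\theta_p$ is a multiple of $\Omega_{\sigma_p}$. By (c), $\theta_p/{\rm vol}(\Lambda_m^0)=\Omega_{\sigma_p}$ for almost all $p$. Now \eqref{defP} follows from Theorem \ref{flo}(2) and \eqref{mass}. The constant is unique and non-zero by Theorem \ref{flo}(1).

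Since $\prod_p\chi_p(-D)=-1$, formula \eqref{twist} gives the relation between the two constants. It also shows that the two terms of \eqref{allfam} differ by the factor $\prod_p\chi_p(\det T_p)$. So they are equal when the family comes from a genus, and cancel otherwise. If there is no descent, the last assertion is Theorem \ref{flo}(1).
\end{proof}

Define a formal power series in $t$ by
$$P_p(\tau,X,t)=\int_{\Lambda_m}\widetilde F_p(T,X)\,\Omega_\tau(T)\,|\gamma(T)|^{(m-1)/2}\,t^{\ord_p\gamma(T)}\,d^*T.$$

\begin{thm}\label{reduction}
Let ${\rm Re}(z_j-z_{j+1})$ be large for all $j<r$. For a tuple $\sigma=(\sigma_j)$ of descents of the $\varphi_j$, put $\sigma_p^z=(\sigma_{1,p}|\cdot|^{z_1},\dots,\sigma_{r,p}|\cdot|^{z_r})\in\CC_p^m$. Then
$$\LL(s,f,E_z)=\sum_\sigma\prod_j\Bigl(\PP(\varphi_j,\sigma_j)D^{z_jm_j(m_j-1)/2}\Bigr)\prod_pC_\mm(\sigma_p^z)\,P_p(\sigma_p^z,\alpha_p^{-1},p^{-s}).$$
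\end{thm}

\begin{proof}
Fix a positive integer $N$. Let $\Phi_p(T)$ equal $\widetilde F_p(T,\alpha_p^{-1})|\gamma(T)|^{(m-1)/2}$ if $T\in\Lambda_m$ and $\ord_p\gamma(T)=\ord_pN$, and $0$ otherwise. The coefficient of $N^{-s}$ on the left is the finite sum $\sum_ME_z(M)e(M)^{-1}\prod_p\Phi_p(T_p)$.

By the Iwasawa decomposition,
$$E_z(M)=\sum\prod_j\varphi_j(M_j)(\det M_j)^{-z_j-\rho_j}.$$
This absolutely convergent sum runs over the flags $0=V_0\subset\dots\subset V_r=KM$ of type $\mm$, and $M_j$ is the orthogonal projection of $M\cap V_j$ to $V_j\cap V_{j-1}^\perp$. The flagged lattices with given $M_j=(T_j,g_j)$ are
$$(T_1\perp\dots\perp T_r,\ {\rm diag}(g_1,\dots,g_r)\,u),\qquad u\in{\prod_p}'N_\mm(K_p)/N_\mm(\OO_p).$$
The isometries between them are given by the action of $\prod_j{\rm Aut}(M_j)$. Put
\begin{equation}\label{constterm}
\Phi^\mm(T_1,\dots,T_r)=\int_{N_\mm(K_p)}\Phi((T_1\perp\dots\perp T_r)[u])\,du,
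\end{equation}
where $N_\mm(\OO_p)$ has volume one. Our coefficient is then
$$\sum_{M_1,\dots,M_r}\prod_j\frac{\varphi_j(M_j)}{e(M_j)}\prod_p\Bigl(\Phi_p^\mm(T_{1,p},\dots,T_{r,p})\prod_j|\det T_{j,p}|^{z_j+\rho_j}\Bigr).$$
Insert the factors $\prod_p\chi_p(\det T_{j,p})^{m_{>j}}$, which equal $1$. For fixed values of the $\det M_j$ the sum is finite, and we apply \eqref{allfam} to each $M_j$. By \eqref{twist},
$$|\det T|^{z_j}\Omega_{\sigma_{j,p}}(T)=|D|_p^{-z_jm_j(m_j-1)/2}\,\Omega_{\sigma_{j,p}|\cdot|^{z_j}}(T).$$
For each $\sigma$ we obtain the stated product over $j$ times an Euler product. By Proposition \ref{induction} below, its factor at $p$ is $C_\mm(\sigma_p^z)\int\Phi_p\Omega_{\sigma_p^z}\,d^*T$. This is a termwise identity of Dirichlet series in $z$, and both sides converge absolutely in our region. Summing over $N$ proves the theorem.
\end{proof}

\section{Power series attached to Siegel series and spherical functions}

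In this section $p$ is a fixed prime, which may be split, inert or ramified, and may equal $2$. We drop it from most of the notation.

\subsection{Preliminaries}

Let $l\ge2$ and $A\in\XX_l$. Let $\nu\in\CC_p$ vary in a fixed type, and put $x=\nu(p)$. Recall that $\epsilon(s,\nu)$ is a constant multiple of $(p^{-s}x)^{\ff(\nu)}$. Giving $\OO_p^l$ volume one, put
$$\zeta(A,\nu)=\int_{\OO_p^l}\nu(A[v])\,|A[v]|^{-1}dv.$$

\begin{lems}\label{tate}
The integral converges for $|x|<1$, and
$$\zeta(A,\nu)=\epsilon(0,\nu)^{-1}L(0,\nu)L(l-1,\nu\eta^l)\,J(A,\nu),$$
where $J(A,\nu)$ is a Laurent polynomial in $x$ with the following properties.

{\rm (1)} If $l=2$, then $J(A,\nu)=(\nu\eta)(\gamma(A))\,J(A,\nu^{-1})$.

{\rm (2)} If $(DA)^{-1}\in\Lambda_l$, then all exponents in $J(A,\nu)$ are at most $-\ff(\nu\eta^l)$.
\end{lems}

\begin{proof}
Put $G(A)=\int_{\OO_p^l}{\bf e}_p(A[v])\,dv$. The dual of $\OO_p$ for the trace form is $\sqrt{-D}^{\,-1}\OO_p$, and the self-dual measure gives $\OO_p$ the volume $p^{-d/2}$. So Weil's formula for the Fourier transform of a quadratic character \cite{We} gives
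\begin{equation}\label{weil}
G(A)=\lambda^l\,\eta(\det A)\,p^{dl/2}\,|\det A|^{-1}\,G(-(DA)^{-1}),
\end{equation}
where $\lambda$ is the Weil index of the norm form, and $\lambda^2=\eta(-1)$. Thus $G(yA)$ is $1$ for $y\in\Q_p$ near $0$, and is a constant times $\eta(y)^l|y|^{-l}$ for large $|y|$. The integral
$$I(\nu)=\int_{\Q_p}G(yA)\nu(y)^{-1}dy$$
therefore converges for $p^{-1}<|x|<p^{l-1}$. Summing its two tails, we see that
$$J(A,\nu):=L(1,\nu^{-1})^{-1}L(l-1,\nu\eta^l)^{-1}I(\nu)$$
is a Laurent polynomial.

The integrable function $G(yA)$ is the Fourier transform of the image of $dv$ under $v\mapsto A[v]$. So this image has a continuous, compactly supported density, and $\zeta(A,\nu)$ converges for $|x|<1$. Tate's local functional equation applies to the density when $p^{-1}<|x|<1$, as one sees by truncating $G(yA)$ to $|y|\le p^j$ and letting $j\to\infty$. It reads
$$I(\nu)=\epsilon(0,\nu)\frac{L(1,\nu^{-1})}{L(0,\nu)}\,\zeta(A,\nu),$$
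which is the asserted formula.

(1) The matrix $(\det A)A^{-1}$ is $\KK_2$-equivalent to $\bar A$, and $G(y\bar A)=G(yA)$. Also $\eta(D)=1$. With $\gamma=\gamma(A)$, formula \eqref{weil} becomes
$$G(yA)=\eta(\gamma)\,|\gamma y^2|^{-1}\,G((\gamma y)^{-1}A).$$
The substitution $y\mapsto(\gamma y)^{-1}$ gives $I(\nu)=(\nu\eta)(\gamma)I(\nu^{-1})$, and (1) follows.

(2) By \eqref{weil} and the substitution $y=u^{-1}$, $I(\nu)$ is a constant times
$$\int_{\Q_p}H(u)\,(\nu\eta^l)(u)\,|u|^{l-2}du,\qquad H(u)=G(-u(DA)^{-1}).$$
The hypothesis implies that $H$ is periodic modulo $\Z_p$. The coefficient of $x^j$ comes from the set $\ord u=j$.

If $\nu\eta^l$ is unramified, the terms with $j\ge0$ sum to a constant times $L(l-1,\nu\eta^l)$. So $L(l-1,\nu\eta^l)^{-1}I(\nu)$ has no positive exponents. If $\nu\eta^l$ is ramified and $j>-d$, then on the set $\ord u=j$ the function $H$ is invariant under the units congruent to $1$ modulo $p^{d-1}$. The character is non-trivial on this group, so the coefficient vanishes. Finally, multiplication by $L(1,\nu^{-1})^{-1}$ does not raise exponents.
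\end{proof}

\subsection{Spherical functions}

Fix the types of $\tau_1,\dots,\tau_m$. Put $y_i=x_i/x_{i+1}$ for $i<m$, and $y_m=x_m$. The dependence of $q_\tau(T)$ on the $x_i$ is through the monomial $\prod_iy_i^{\ord\Delta_i(T)}$. We can therefore regard our integrals as elements of
$$\RR=\C[[y_1,\dots,y_m]][(y_1\cdots y_m)^{-1}].$$
For $i<j$ we have
\begin{equation}\label{shape}
c(\tau_i,\tau_j)\in\begin{cases}
x_i^{-d}\,\C[[x_i/x_j]]^\times&\text{if $\tau_i,\tau_j$ have the same type},\\
x_j^{-d}\,\C[[x_i/x_j]]^\times&\text{otherwise}.
\end{cases}
\end{equation}
In particular $C(\tau)$ is a unit of $\RR$. A permutation of the $\tau_i$ is understood to permute the types together with the variables.

\begin{props}\label{symmetry}
For $T\in\XX_m$, $\Omega_\tau(T)$ is a Laurent polynomial in $x_1,\dots,x_m$, homogeneous of degree $\ord\det T+dm(m-1)/2$. It is invariant under permutations of the $\tau_i$.
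\end{props}

\begin{proof}
Homogeneity is clear, as is the case $m=1$. Let $m=2$ and $\nu=\tau_1\tau_2^{-1}\eta$. Almost every $v\in\OO_p^2$ is a scalar multiple of a primitive vector. Summing over the scalars modulo units gives
$$\zeta(T,\nu)=\frac{L(1,\nu)L(1,\nu\eta)}{\zeta_{K_p}(2)}\int_{\KK_2}\nu(a_1(T[g]))\,|a_1(T[g])|^{-1}dg.$$
The last integral, multiplied by $\tau_2(\det T)|\det T|^{1/2}$, is $\omega_\tau(T)$. By Lemma \ref{tate},
$$\Omega_\tau(T)=\zeta_{K_p}(2)\,p^{-\ff(\nu)/2}\,|\det T|^{1/2}\,\tau_2(\gamma(T))\,J(T,\nu).$$
This is a Laurent polynomial, and it is symmetric by Lemma \ref{tate}(1).

For general $m$, fix $i<m$ and embed $\KK_2$ in $\KK_m$ at the indices $i,i+1$. Its action does not change the $a_j$ with $j\ne i,i+1$. The numbers $a_i,a_{i+1}$ are the invariants $a_1,a_2$ of a binary matrix $T'$, namely the Schur complement of the leading block of size $i-1$ in that of size $i+1$. The group $\KK_2$ acts on $T'$ in the usual way.

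Prescribe $|\Delta_j(T[g])|$ for all $j\ne i$. This defines a compact open right $\KK_2$-stable subset of $\KK_m$, on which $T'$ lies in finitely many classes. Its contribution to $\omega_\tau(T)$ is a finite linear combination of values $\omega_{(\tau_i,\tau_{i+1})}(T')$, with coefficients independent of $\tau_i$ and $\tau_{i+1}$. By the case $m=2$, the series $c(\tau_i,\tau_{i+1})^{-1}\omega_\tau(T)$ lies in
$$\C[y_i^{\pm1}][[y_j:j\ne i]][(y_1\cdots y_m)^{-1}].$$
The transposition $(i,i+1)$ acts on this ring, and the series is invariant. The inverse of the product of the other factors of $C(\tau)$ lies in the same ring, and is invariant too. Hence $\Omega_\tau(T)$ is symmetric as a formal sum of monomials.

The exponents of $x_1$ in an element of $\RR$ are bounded below, and there are only finitely many choices of types. By symmetry the exponents of every $x_i$ in $\Omega_\tau(T)$ are bounded below. Homogeneity now leaves finitely many monomials.
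\end{proof}

\begin{props}\label{induction}
Let $\Phi$ be a compactly supported $\KK_m$-invariant function on $\XX_m$, and define $\Phi^\mm$ by \eqref{constterm}. Split $\tau$ into blocks $\tau^{(j)}\in\CC_p^{m_j}$. Then
\begin{multline*}
\int\Phi^\mm(T_1,\dots,T_r)\prod_j\Omega_{\tau^{(j)}}(T_j)\,\eta(\det T_j)^{m_{>j}}|\det T_j|^{\rho_j}\,d^*T_j\\
=C_\mm(\tau)\int_{\XX_m}\Phi(T)\Omega_\tau(T)\,d^*T.
\end{multline*}
On either side, the part having a given degree in each block of variables is a Laurent polynomial. On the left it is a finite sum over classes, so the identity can be specialized, part by part, at any $\tau$.
\end{props}

\begin{proof}
Outside a null set, $T=(T_1\perp\dots\perp T_r)[u]$ with unique $T_j$ and $u\in N_\mm(K_p)$. In these coordinates $dT=du\prod_j|\det T_j|^{2m_{>j}}dT_j$. Therefore
\begin{align*}
d^*T&=du\prod_j|\det T_j|^{2\rho_j}d^*T_j,\\
q_\tau(T)&=\prod_jq_{\tau^{(j)}}(T_j)\,\eta(\det T_j)^{m_{>j}}|\det T_j|^{-\rho_j}.
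\end{align*}
Compute $\int\Phi q_\tau\,d^*T$ in $\RR$ with these formulas. By the invariance of $\Phi$ and $\Phi^\mm$, each $q$ may be replaced by the corresponding $\omega$. Dividing by $\prod_jC(\tau^{(j)})$ gives the identity. Fixing the degrees amounts to fixing all $|\det T_j|$, and this confines $(T_1,\dots,T_r,u)$ to a compact set.
\end{proof}

\subsection{An explicit formula for $P(\tau,X,t)$}

Put $\ff(\tau)=\sum_i\ff(\tau_i)$. For $\nu\in\CC_p$ put $[\nu]=\nu(p)$ if $\nu$ is unramified, and $[\nu]=0$ otherwise.

\begin{thms}\label{local}
{\rm (1)} If $\ff(\tau)\ne dn$, then $P(\tau,X,t)=0$.

{\rm (2)} If $\ff(\tau)=dn$, which is automatic for $p\nmid D$, then
$$P(\tau,X,t)=\frac{B(\tau)}{\prod_{i=1}^m(1-[\tau_i]X^{-1}t)(1-[\tau_i\eta^{m-1}]Xt)},$$
where
$$B(\tau)=\eta(-1)^{n(n-1)/2}\times\begin{cases}
p^{-dn/2}\prod_i\tau_i(D)^{n-1}&\text{if }m=2n,\\
\prod_i\tau_i(D)^n\,\epsilon(\frac12,\tau_i)^{-1}&\text{if }m=2n+1.
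\end{cases}$$
\end{thms}

For the proof, take a large integer $e$ and put
\begin{gather*}
Z(\tau)=\int_{\Lambda_m}F_p(T,p^{-2e})\,\omega_\tau(T)\,|\gamma(T)|^{(m-1)/2}d^*T\in\RR,\\
\ell(\nu)=L(0,\nu)L(2e-m,\nu\eta^{m-1}).
\end{gather*}

\begin{lems}\label{bounds}
{\rm (1)} All exponents of $x_1$ in $Z(\tau)$ are non-negative.

{\rm (2)} All exponents of $x_m$ in $\ell(\tau_m)^{-1}Z(\tau)$ are at most $-\ff(\tau_m)-\ff(\tau_m\eta^{m-1})$.
\end{lems}

\begin{proof}
Assertion (1) holds because $a_1(T)\in\Z_p$ on $\Lambda_m$.

For (2), put $\delta=\sqrt{-D}$, and let $S$ be the orthogonal sum of $e$ copies of
$\left(\begin{smallmatrix}0&\delta^{-1}\\-\delta^{-1}&0\end{smallmatrix}\right)$.
The lattice $H=\OO_p^{2e}$ with the form $S$ is semi-integral. It is self-dual for the trace of $S$ to $\Q_p$.

Push the probability measure on $M_{2e,m}(\OO_p)$ forward to $\sHer_m(\OO_p)$ by $V\mapsto S[V]$. We compute the Fourier coefficient of the image at $R\in\Her_m(K_p)/\Her_m(\OO_p)$. A pair of rows $v_1,v_2$ belonging to one plane contributes
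$$\iint{\bf e}_p\bigl({\rm Tr}_{K_p/\Q_p}(\delta^{-1}v_2Rv_1^*)\bigr)\,dv_2\,dv_1=[R\OO_p^m+\OO_p^m:\OO_p^m]^{-1}.$$
So the image has density $b_p(T,2e)$ with respect to the probability Haar measure. Consequently $Z(\tau)$ is a constant times
$$\int_{M_{2e,m}(\OO_p)}q_\tau(S[V])\,|\det S[V]|^{-(m+1)/2}\,dV.$$
Each coefficient of this series is the integral of a bounded function, so we may integrate first over the last column.

Write $V=(V_0,v)$, with $S[V_0]$ non-degenerate. Let $W$ be the orthogonal complement of the columns of $V_0$. It has rank $l=2e-m+1$. Let ${\rm pr}$ be the orthogonal projection to $W$. The only factor of the integrand which involves $v$ or $x_m$ is
$$\tau_m(a_m)|a_m|^{-1},\qquad a_m=S[{\rm pr}(v)].$$
Its integral over $v\in H$ is $\zeta(A,\tau_m)$, where $A$ is a Gram matrix of the lattice ${\rm pr}(H)$.

Since $H$ is self-dual, the dual of ${\rm pr}(H)$ in $W$ is $H\cap W$, which is semi-integral. This dual has Gram matrix $(DA)^{-1}$. Thus Lemma \ref{tate}(2) applies for every such $V_0$. As $l-1=2e-m$ and $l\equiv m-1\pmod 2$, it gives the required bound for $\ell(\tau_m)^{-1}\zeta(A,\tau_m)$. Integration over $V_0$ preserves the bound.
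\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{local}}]
Put
$$Q(\tau)=C(\tau)^{-1}Z(\tau)\prod_i\ell(\tau_i)^{-1}\in\RR.$$
Each $\ell(\tau_i)^{-1}$ is a polynomial in $x_i$. By Proposition \ref{symmetry}, $Q$ is symmetric in the $\tau_i$.

Let $n_i$ be the number of indices $j$, including $i$, for which $\tau_j$ has the type of $\tau_i$. By \eqref{shape}, the exponents of $x_1$ in $C(\tau)^{-1}$ are at least $d(n_1-1)$, and those of $x_m$ are at most $d(m-n_m)$. Combine this with Lemma \ref{bounds}, and use symmetry to move any given index to the first or the last place. We find that every monomial $\prod x_i^{\lambda_i}$ of $Q(\tau)$ satisfies
\begin{equation}\label{squeeze}
d(n_i-1)\le\lambda_i\le d(m-n_i)-\ff(\tau_i)-\ff(\tau_i\eta^{m-1})\qquad(1\le i\le m).
\end{equation}

If $d=0$, it follows that $Q(\tau)$ is constant. Suppose that $d>0$ and $Q(\tau)\ne0$. If $m=2n$, the two conductor exponents in \eqref{squeeze} add up to $d$, so $n_i\le n$ for all $i$. If $m=2n+1$, we get $n_i\le n+1$ for unramified $\tau_i$, and $n_i\le n$ for ramified $\tau_i$. There are only two types. So in both cases exactly $n$ of the $\tau_i$ are ramified, and the two ends of \eqref{squeeze} coincide. We have shown that
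$$Q(\tau)=0\ \text{ if }\ff(\tau)\ne dn,\qquad Q(\tau)\in\C\prod_ix_i^{d(n_i-1)}\ \text{ if }\ff(\tau)=dn.$$

The last monomial has degree $d(m(m-1)/2-n)$, and the degree of $\Omega_\tau(T)$ exceeds this by $\ord\gamma(T)$. Replacing each $x_i$ by $tx_i$ in the definition of $Q$, we obtain
\begin{multline*}
\int_{\Lambda_m}F_p(T,p^{-2e})\,\Omega_\tau(T)\,|\gamma(T)|^{(m-1)/2}\,t^{\ord\gamma(T)}d^*T\\
=\frac{Q(\tau)}{\prod_i(1-[\tau_i]t)(1-[\tau_i\eta^{m-1}]p^{m-2e}t)}.
\end{multline*}
At $t=0$ this gives $Q(\tau)=\int_{\Lambda_m^0}\Omega_\tau\,d^*T$, which is independent of $e$. The coefficients of each power of $t$ are then polynomials in $p^{-2e}$ which agree for all large $e$. So we may replace $p^{-2e}$ by $p^{-m}X^2$, and $t$ by $X^{-1}t$. This proves the theorem with $Q$ in place of $B$.

It remains to show that $Q(\tau)=B(\tau)$ when $\ff(\tau)=dn$. Both are symmetric, and both are multiples of $\prod x_i^{d(n_i-1)}$. We may therefore take $\tau_i=\eta^{m-i}|\cdot|^{s_i}$ and compare their coefficients as monomials in the $p^{-s_i}$. We do so through the lowest terms in
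\begin{equation}\label{lowest}
\int_{\Lambda_m^0}\prod_i|a_i(T)|^{s_i+i-(m+1)/2}\,d^*T=C(\tau)Q(\tau).
\end{equation}

On $\sHer_m(\OO_p)$ we have $\ord\Delta_i\ge-d[i/2]$. We claim that equality holds for all $i$ on a subset of relative measure $(1-p^{-1})^m$. This is clear for $m=1$. For $m=2$, let the diagonal entries be $a,a'$ and the upper right entry $b/\sqrt{-D}$. The condition is that $a$ and $b\bar b-Daa'$ are units, and this has measure $(1-p^{-1})^2$. For $m>2$, if the leading binary block $T_0$ satisfies the condition, then $T_0^{-1}\in D\,\sHer_2(\OO_p)$. Its Schur complement is then uniformly distributed in $\sHer_{m-2}(\OO_p)$, and the claim follows by induction.

The $dT$-volume of $\sHer_m(\OO_p)$ is $p^{dm(m-1)/2}$. So our subset has $d^*$-volume $p^{d(m(m-1)/2-mn)}$. On it $|a_i|$ is $1$ for odd $i$ and $p^d$ for even $i$. Thus the lowest coefficient on the left of \eqref{lowest} is $p^{-dn/2}$ for even $m$, and $1$ for odd $m$.

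Put $\epsilon_0=\epsilon(\frac12,\eta)$, so that $\epsilon_0^2=\eta(-1)$. The lowest coefficient of $C(\tau)$ is
$$\eta(-1)^{\sum_j(j-1)(m-j)}\ \epsilon_0^{-\#\{i<j\,:\,i\equiv j\ ({\rm mod}\ 2)\}}.$$
For even $m$ this is $\epsilon_0^{-n(n-1)}=\eta(-1)^{n(n-1)/2}$. For odd $m$ it is $\eta(-1)^n\epsilon_0^{-n^2}=\eta(-1)^{n(n-1)/2}\epsilon_0^n$. In each case the quotient of the two lowest coefficients is the coefficient of $B(\tau)$.
\end{proof}

\begin{xcor}
If $p\nmid D$, then $\int_{\Lambda_m^0}\Omega_\tau\,d^*T=1$. For every $p$ and every $\tau\in\CC_p^m$, the function $\Omega_\tau$ is not identically zero.
\end{xcor}

\begin{proof}
The first assertion is the case $t=0$ of the theorem. For the second, note that $\tau'=(\tau,\tau\eta)\in\CC_p^{2m}$ has $\ff(\tau')=dm$. Apply Proposition \ref{induction} in degree $2m$, with the types of $\tau'$, with two blocks of size $m$, and with $\Phi$ the characteristic function of $\Lambda_{2m}^0$. The right side is $C_{(m,m)}B$. By \eqref{shape}, its part of lowest degree in the first block is a non-zero monomial, so it does not vanish at $\tau'$. The corresponding part of the left side at $\tau'$ is a finite linear combination of products $\Omega_\tau(T_1)\Omega_{\tau\eta}(T_2)$.
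\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[{\bf Proof of Theorem \ref{main2}}]
Insert Theorem \ref{local} into Theorem \ref{reduction}. A tuple $\sigma$ contributes only if $\ff(\sigma_p^z)=n\ord_pD$ for all $p$, which is the condition on the conductors. For such a tuple,
$$\prod_pP_p(\sigma_p^z,\alpha_p^{-1},p^{-s})=\prod_pB(\sigma_p^z)\prod_jL(s+z_j,\sigma_j\times\pi_f).$$

The central character of $\sigma_j$ is trivial on $\Q^\times{\bf R}_{>0}$. So the finite part of the central character of $\sigma_j|\cdot|^{z_j}$ takes the value $D^{-m_jz_j}$ at $D$, and $\sgn(\sigma_j)D^{-m_jz_j}$ at $-D$. Since $\sum m_jz_j=0$ and $\prod_p\chi_p(-1)=-1$, we obtain $\prod_pB(\sigma_p^z)=(-1)^{n(n-1)/2}\beta$. We also obtain
$$\prod_pC_\mm(\sigma_p^z)=\prod_{i<j}\frac{\sgn(\sigma_j)^{m_i}\,D^{m_im_jz_j}\,L(z_{ij},\sigma_i\times\tilde\sigma_j\chi)}
{\varepsilon(z_{ij}+\frac12,\sigma_i\times\tilde\sigma_j\chi)\,L(z_{ij}+1,\sigma_i\times\tilde\sigma_j)}.$$
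The exponents of $D$ here and in Theorem \ref{reduction} add up to
$$\sum_jm_jz_j\Bigl(m_{<j}+\frac{m_j-1}2\Bigr)=\sum_jm_jz_j\Bigl(\frac{m-1}2-\rho_j\Bigr)=-\frac12\sum_{i<j}m_im_jz_{ij}.$$
This proves the formula for large ${\rm Re}(z_j-z_{j+1})$. Every Dirichlet coefficient on either side is meromorphic in $z$, so the formula holds in general.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main1}}]
Take all $\varphi_j$ equal to a spherical vector of $\Pi_0$, and put $z_j^0=(r+1)/2-j$. By \cite{MW}, the representation generated by $\varphi$ is the image of the induced representation under the iterated residue of Eisenstein series at $z^0$. Both have a unique spherical line. Hence $\varphi$ is a non-zero multiple of
\begin{equation}\label{residue}
\lim_{z\to z^0}\ \prod_{j<r}(z_j-z_{j+1}-1)\cdot E_z.
\end{equation}
For $r=1$ there is no limit to take.

We apply the same operation to Theorem \ref{main2}. By \cite{JS}, $L(s,\sigma_j\times\tilde\sigma_{j+1}\chi)$ has a simple pole at $s=1$ if $\sigma_j\cong\sigma_{j+1}\chi$, and is holomorphic there otherwise. All the other $L$-functions in $A(\sigma,z)$ are evaluated at integers $\ge2$, where they are finite and non-zero. So the limit of the coefficient is non-zero exactly when $\sigma_j=\sigma_r\chi^{r-j}$ for all $j$. These tuples are the descents \eqref{descent} of conductor $D^n$. This proves (1).

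If $\sigma$ has conductor $D^n$, then $\sigma\chi$ has conductor $D^{m-n}$. For odd $m$ only one term therefore occurs. For even $m$ both occur. By Proposition \ref{period}, twisting all $\sigma_j$ by $\chi$ then multiplies $A(\sigma,z)$ by
$$(-1)^{\sum_jm_j(m_j-1)/2+\sum_{i<j}m_im_j}=(-1)^{m(m-1)/2}=(-1)^n.$$
This proves (2).
\end{proof}

\begin{proof}[{\bf Proof of the Corollary to Theorem \ref{main2}}]
By Franke's theorem \cite{Fr}, every automorphic form is a finite linear combination of Taylor coefficients of Eisenstein series with cuspidal data, multiplied by polynomials which remove their poles. Averaging over the maximal compact subgroup, we may take these series to be of the form $E_z$. Taylor coefficients in several variables are linear combinations of Taylor coefficients along generic lines. So $\varphi$ is a finite linear combination of Laurent coefficients at $u=0$ of series $E_{z^0+uz^1}$, along lines on which all $A(\sigma,z)$ are meromorphic. Now take the corresponding Laurent coefficients in Theorem \ref{main2}.
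\end{proof}

\begin{rem}
We describe the case $\varphi=1$. Take $m_j=1$ and $\varphi_j=\xi$ for all $j$. A descent exists only if $\xi$ is a genus character. The descents which occur are the components $\chi_Q$ of the Dirichlet character $\chi$ at the sets $Q$ of prime divisors of $D$, and $\PP(\xi,\chi_Q)=h/w$. With $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$, the limit \eqref{residue} is
$$(2h/w)^{m-1}\prod_{i=2}^m\bigl(D^{i/2}\Gamma_\C(i)\zeta_K(i)\bigr)^{-1}\cdot\xi\circ\det.$$
Theorem \ref{main2} and \eqref{average} then give
\begin{multline*}
L(s,I_m(f),1)=2^{1-m}D^{ns+a}\prod_{i=2}^m\Gamma_\C(i)L(i,\chi^i)\\
\times\sum_Q\chi_Q(-1)^n\prod_{j=1}^mL(s-\kappa-m+j,\pi_f\chi_Q\chi^{j-1}).
\end{multline*}
For even $m$ every $Q$ occurs and $a=n^2-n/2-1/2$. For odd $m$ the condition on the conductor leaves only $Q=\emptyset$, and $a=n^2+3n/2$. These are Theorems 2.3 and 2.4 of \cite{Ka}.

For cusp forms of higher degree we have defined $\PP(\varphi,\sigma)$ by the finite sum \eqref{defP}, and have not evaluated it further. For the relation of such sums to $L(1,\sigma\times\tilde\sigma\chi)$, see \cite{LO} and \cite{FLO}.
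\end{rem}

\end{document}
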